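\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}

\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\dv}{div}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Uniqueness of curvature measures from the Weyl principle in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bernig, Faifman and Solanes characterized the Lipschitz-Killing curvature measures by their invariance under isometric immersions between pseudo-Riemannian manifolds of all signatures. We show that two signatures suffice, and that their dimensions need only differ by one, which is optimal. The same holds for intrinsic volumes. As a consequence we determine, for every set of signatures, where the Weyl principle forces uniqueness. We also prove a converse of Weyl's theorem which only uses total curvatures of closed hypersurfaces.
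\end{abstract}

\thanks{{\it MSC classification}: 53C65, 53C50}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Weyl \cite{weyl} discovered that the volume of a thin tube around a closed submanifold of Euclidean space can be computed from the induced metric. In the language of valuations on manifolds, every Riemannian manifold carries \emph{Lipschitz-Killing curvature measures} $\Lambda_k$, whose total masses are the \emph{intrinsic volumes} $\mu_k$, and both commute with pull-back under isometric immersions. This property is known as the \emph{Weyl principle}. Fu and Wannerer \cite{fw} showed that it singles out the $\Lambda_k$ among the curvature measures built from the connection and curvature forms.

Following the flat case \cite{af,bf}, Bernig, Faifman and Solanes \cite{bfs1} extended $\Lambda_k$ and $\mu_k$ to pseudo-Riemannian manifolds. There they are complex-valued and singular along the light cone, so they are \emph{generalized} curvature measures and valuations. An assignment of such objects which satisfies the Weyl principle is called a \emph{Weyl functor}. The main theorem of \cite{bfs2} states that a Weyl functor on the category $\mathbf{\Psi Met}$ of all pseudo-Riemannian manifolds, with values in generalized curvature measures, has the form $\sum_k a_k\Lambda_k+b_k\bar\Lambda_k$. The analogue for valuations is \cite[Theorem D]{bfs1}.

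Both proofs identify the functor on flat spaces, and then embed a given manifold in a flat space. For a generic metric in dimension $m$ this requires at least $m(m+1)/2$ dimensions, even locally. It is therefore natural to ask how much of the Weyl principle is really needed.

\subsection{Results}

Our first theorem says that one extra dimension is enough. We write $(p,q)\leq(p',q')$ if $p\leq p'$ and $q\leq q'$, and $(p,q)<(p',q')$ if moreover the two signatures differ. Throughout, $m=p+q\geq1$.

\begin{MainTheorem}\label{thmA}
Let $(p,q)<(p',q')$. Suppose that a generalized curvature measure $\Psi^M$ is assigned to every pseudo-Riemannian manifold $M$ of signature $(p,q)$. The following are equivalent.
\begin{enumerate}
\item Every manifold $N$ of signature $(p',q')$ carries a generalized curvature measure $\Phi$ such that $e^*\Phi$ is defined and equal to $\Psi^M$ for every isometric embedding $e:M\to N$ of a manifold of signature $(p,q)$.
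\item There are constants $a_k,b_k$ such that $\Psi^M=\sum_{k=0}^m a_k\Lambda_k^M+b_k\bar\Lambda_k^M$ for all $M$.
\end{enumerate}
The same holds for generalized valuations, with $\mu_k$ in place of $\Lambda_k$.
\end{MainTheorem}

The extension $\Phi$ is not required to depend naturally on $N$, nor to be invariant under isometries. No continuity in the metric is assumed. The proof only uses the products $N=M\times\R^{p'-p,q'-q}$.

For a set $\Sigma$ of signatures, let $\mathbf{\Psi Met}_\Sigma$ be the category of manifolds with signature in $\Sigma$ and isometric immersions. We call a Weyl functor on $\mathbf{\Psi Met}_\Sigma$ \emph{standard in signature $\sigma$} if on manifolds of that signature it is as in Theorem \ref{thmA}(2). The next theorem holds both for curvature measures and for valuations.

\begin{MainTheorem}\label{thmB}
Let $\Sigma$ be any set of signatures.
\begin{enumerate}
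\item Every Weyl functor on $\mathbf{\Psi Met}_\Sigma$ is standard in each signature that is not maximal in $\Sigma$. If any two elements of $\Sigma$ have an upper bound in $\Sigma$, the same coefficients can be used in all these signatures.
\item If $\sigma$ is maximal in $\Sigma$ and of dimension at least $2$, then the Weyl functors which are standard in signature $\sigma$ have infinite codimension.
\end{enumerate}
\end{MainTheorem}

Taking all signatures gives back the expansion in \cite[Theorem A]{bfs2}. The same expansion holds for Weyl functors defined only on Lorentzian manifolds. A Weyl functor defined in dimensions at most $n$ is standard in all dimensions below $n$, and for $n\geq2$ it need not be standard in dimension $n$.

The hypothesis of Theorem \ref{thmA} involves domains with boundary in $M$. Weyl's original theorem concerns only the total curvatures of closed submanifolds, and our last result is a converse in this setting. Fix $(p,q)$ and $\epsilon=\pm1$. Call $(N,G)$ \emph{ambient} if its signature is $(p+1,q)$ for $\epsilon=1$, and $(p,q+1)$ for $\epsilon=-1$. Hypersurfaces in an ambient manifold are understood to have signature $(p,q)$. Their conormals fill the open subset $\p_N^\epsilon=\{[\xi]:\epsilon G(\xi,\xi)>0\}$ of the cosphere bundle.

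Let $\omega$ be a smooth $m$-form on $\p_N^\epsilon$. Restricting it to the two sheets of the conormal bundle of a hypersurface $M$ and pushing forward gives a smooth measure $\omega[M]$ on $M$. This is how a curvature measure that is smooth off the light cone is evaluated on $M$.

\begin{MainTheorem}\label{thmC}
Suppose that a smooth $m$-form $\omega^N$ on $\p_N^\epsilon$ is given for every ambient manifold $N$.
\begin{enumerate}
\item If every isometry between hypersurfaces $M\subset N$ and $M'\subset N'$ maps $\omega^N[M]$ to $\omega^{N'}[M']$, then there are constants $c_j$ such that
\[
\omega^N[M]=\sum_{0\leq 2j\leq m}c_j\Lambda^M_{m-2j}(M,\bullet).
\]
\item Assume only that isometric closed hypersurfaces have the same total mass. If the ambient signature is indefinite, assume also that $N\mapsto\omega^N$ commutes with open isometric embeddings. Then there are constants $c_j$ such that for all closed hypersurfaces
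\[
\int_M\omega^N[M]=\sum_{0\leq 2j\leq m}c_j\mu_{m-2j}(M).
\]
\end{enumerate}
\end{MainTheorem}

Thus an invariant of closed Riemannian $m$-manifolds is a combination of intrinsic volumes as soon as, in each Riemannian $(m+1)$-manifold, it agrees on closed hypersurfaces with some smooth valuation. We do not know whether the additional assumption in the indefinite case of (2) can be removed.

Theorem \ref{thmA} uses the classification on flat space from \cite{bf,bfs2}. The new step is that vanishing propagates from flat metrics to all metrics, one square $du^2$ at a time. It rests on Proposition \ref{prop_hyperplanes}, a relative of the descriptions of simple valuations by Klain \cite{klain} and Schneider \cite{schneider}, and of simple translation-invariant curvature measures by Solanes and Wannerer \cite{sw}. Because of the light cone, we have to work with an arbitrarily small open set of hyperplane directions. Extension problems for translation-invariant valuations are studied by Faifman and Hofst\"atter \cite{fh}.

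Theorem \ref{thmC} uses Lovelock's theorem \cite{lovelock}, together with a reduction from third to second order (Proposition \ref{prop_order}). Third-order versions of Lovelock's theorem are the subject of \cite{ap} and of the recent preprints \cite{third1,third2}. We claim no novelty for this reduction, and include a proof of the form we need.

\section{Preliminaries}

\subsection{Valuations and curvature measures}\label{subsec_val}

Let $N$ be an $n$-dimensional manifold, $\pi:\p_N\to N$ its cosphere bundle and $\alpha$ a local contact form. Multiples of $\alpha$ are called \emph{vertical}. The forms which we integrate are complex-valued and twisted by the orientation bundle of $N$. A pair $\phi\in\Omega^n(N)$, $\omega\in\Omega^{n-1}(\p_N)$ defines the smooth curvature measure
\[
\Phi(A,U)=\int_{A\cap U}\phi+\int_{\nc(A)\cap\pi^{-1}U}\omega
\]
and the smooth valuation $\mu(A)=\Phi(A,N)$, where $\nc(A)$ is the normal cycle. Generalized curvature measures and valuations are described by pairs of generalized forms on $N$ and $\p_N$, see \cite[Section 2]{bfs1}. They vanish if they vanish locally.

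An $(n-1)$-form on an open subset of $\p_N$ which vanishes on the conormal lifts of all hypersurfaces lies in the ideal $\langle\alpha,d\alpha\rangle$, by \cite[Lemma 1.4]{bb}. In particular, a smooth curvature measure which vanishes on all compact domains with smooth boundary is zero.

By Rumin \cite{rumin}, there is a unique vertical form $\gamma$ such that $D\omega:=d(\omega+\gamma)$ is vertical. The construction is local on $\p_N$. Write $D\omega+\pi^*\phi=\alpha\wedge\omega'$. If $A_t$ is the image of $A$ under the flow of a vector field $X$, Stokes' theorem gives
\begin{equation}\label{eq_variation}
\frac{d}{dt}\Big|_0\mu(A_t)=\int_{\nc(A)}\alpha(X)\,\omega'.
\end{equation}
Since $\alpha\wedge\omega'$ is closed, $\omega'$ is primitive. So if $\omega'$ vanishes on all conormal lifts of hypersurfaces, then $\alpha\wedge\omega'=0$. By \cite[Theorem 1]{bb}, $\mu=0$ if and only if $D\omega+\pi^*\phi=0$ and $\mu$ vanishes on points. Hence a smooth valuation is zero if it vanishes on points and has zero first variation on all compact domains with smooth boundary.

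We will use the following known results.

\begin{Theorem}\label{thm_known}
\begin{enumerate}
\item \cite[Theorem D]{bfs1} For every isometric immersion $e:M\to N$, the pull-backs $e^*\Lambda_k^N$ and $e^*\mu_k^N$ are defined and equal to $\Lambda_k^M$ and $\mu_k^M$.
\item \cite[Theorem C]{bfs2}, \cite{bf} Every isometry invariant generalized curvature measure (resp.\ valuation) on $\R^{p,q}$ is a linear combination of the $\Lambda_k,\bar\Lambda_k$ (resp.\ $\mu_k,\bar\mu_k$), $0\leq k\leq m$.
\end{enumerate}
\end{Theorem}

The forms defining $\Lambda_k$ commute with open isometric embeddings and are smooth off the light cone. If $M$ has signature $(p,q)$ and curvature tensor $R$, then $\Lambda_{m-2j}^M(M,\bullet)$ is a non-zero constant multiple of $K_j(R)\vol$, where
\[
K_j(R)=\delta^{a_1\dots a_{2j}}_{b_1\dots b_{2j}}R_{a_1a_2}{}^{b_1b_2}\cdots R_{a_{2j-1}a_{2j}}{}^{b_{2j-1}b_{2j}},\qquad 0\leq 2j\leq m.
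\]

\subsection{Restriction and smoothing}

The pull-back $e^*\Phi$ of a generalized curvature measure or valuation is defined when the embedding $e$ is \emph{transversal} to $\Phi$. This means that the wave front sets of the forms describing $\Phi$ avoid certain conormal bundles determined by $e$, see \cite[Section 3.5]{alesker} and \cite[Section 2]{bfs1}. Over compact sets, transversality persists if the wave front sets are slightly enlarged. If they are confined to fixed closed cones transversal to $e$, then $e^*$ is sequentially continuous in the H\"ormander topology. On smooth objects it is the usual restriction.

\begin{Lemma}\label{lem_smoothing}
Let $\Phi$ be a generalized curvature measure or valuation on an open set $N\subset\R^n$. Let $K$ be a compact neighborhood of the identity in the affine group, and $N_0$ an open set with $KN_0\subset N$. For a smooth measure $\rho$ supported in $K$, the average $\Phi_\rho=\int\gamma^*\Phi\,d\rho(\gamma)$ is smooth on $N_0$. If $e:M\to N_0$ is an embedding such that $\gamma e$ is transversal to $\Phi$ for all $\gamma\in K$, then $\gamma\mapsto(\gamma e)^*\Phi$ is weakly continuous on $K$, and
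\[
e^*\Phi_\rho=\int(\gamma e)^*\Phi\,d\rho(\gamma).
\]
\end{Lemma}

\proof
The affine group is transitive on $\R^n$ and on $\p_{\R^n}$, so the averaged forms are smooth. The other claims are local in $M$ and, by a partition of unity, in $\gamma$. We may thus assume that the wave front sets of all $\gamma^*\Phi$ lie in the interior of fixed closed cones transversal to $e$. The family $\gamma^*\Phi$ is weakly continuous, and its H\"ormander seminorms for these cones are locally bounded in $\gamma$, since the estimates in the proof of \cite[Theorem 8.2.4]{hormander} are uniform in compact smooth families of maps. So the family is continuous in the H\"ormander topology, and its Riemann sums converge to $\Phi_\rho$ in that topology. Now apply the sequential continuity of $e^*$.
\endproof

\subsection{Curvature tensors}\label{subsec_curv}

Let $V=\R^m$ and let $\mathcal R$ be the space of algebraic curvature tensors on $V$. We write $\xi\theta\in\Sym^2V^*$ for the symmetric product of covectors, and $H\owedge H'\in\mathcal R$ for the Kulkarni-Nomizu product of $H,H'\in\Sym^2V^*$. The tensors
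\[
\xi^2\owedge\theta^2=(\xi\wedge\theta)\otimes(\xi\wedge\theta)
\]
span $\mathcal R$. Adding $H_{ab}H'_{cd}$ to the second derivatives $g_{ab,cd}$ of a metric at a point adds $-\frac12H\owedge H'$ to its curvature tensor.

Fix a form $Q_0$ of signature $(p,q)$ on $V$. We call a jet of a metric at $0$ \emph{reduced} if $g(0)=Q_0$ and $\partial g(0)=0$. Every jet is reduced in suitable coordinates. Every $R\in\mathcal R$ is the curvature tensor of a reduced $2$-jet, which is unique up to diffeomorphisms $x\mapsto x+O(|x|^3)$.

\section{Uniqueness from two signatures}

In this section we prove Theorems \ref{thmA} and \ref{thmB}. We begin with a lemma on functions of one variable.

\begin{Lemma}\label{lem_moments}
Let $k\in C^\infty(\R)$ and $d\geq0$. Suppose that $\int_s^{s+\pi}\sin^d(\theta-s)k(\theta)\,d\theta=0$ for all $s$ near $0$. Then $k(\pi)=(-1)^dk(0)$, and
\[
\int_0^\pi\cos^i\theta\,\sin^{d-i}\theta\;k(\theta)\,d\theta=0,\qquad 0\leq i\leq d.
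\]
\end{Lemma}

\proof
Put $F_i(s)=\int_s^{s+\pi}\cos^i(\theta-s)\sin^{d-i}(\theta-s)k(\theta)\,d\theta$ and $F_{-1}=0$. Then
\[
F_i'=iF_{i-1}-(d-i)F_{i+1}\quad(i<d),\qquad F_d'=dF_{d-1}+(-1)^dk(s+\pi)-k(s).
\]
As $F_0$ vanishes near $0$, so do all $F_i$, and both claims follow.
\endproof

\begin{Proposition}\label{prop_hyperplanes}
Let $\Phi$ be a smooth curvature measure or valuation on an open set $N\subset\R^{m+1}$, and let $\mathcal G$ be an open set of linear hyperplanes. Suppose that $\Phi$ restricts to zero on every affine hyperplane with direction in $\mathcal G$. Then $\Phi$ restricts to zero on every hypersurface $M\subset N$ whose tangent planes belong to $\mathcal G$.
\end{Proposition}

\proof
Use the Euclidean structure to identify $\p_N$ with $N\times S^m$. Fix $z\in M$, a unit normal $\nu$ and a unit tangent vector $\eta$ at $z$. Let $w_1,\dots,w_{m-1}$ be an orthonormal basis of $W=\{\nu,\eta\}^\perp$, and put $\xi(\theta)=\cos\theta\,\nu+\sin\theta\,\eta$.

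Suppose first that $\Phi$ is the curvature measure given by $(\phi,\omega)$. For a symmetric endomorphism $L$ of $W$ set
\[
k(\theta,L)=\omega_{(z,\xi(\theta))}\big((0,\xi'(\theta)),(w_1,Lw_1),\dots,(w_{m-1},Lw_{m-1})\big).
\]
This is a polynomial in $L$. Let $k_d$ be its homogeneous part of degree $d$.

Consider a compact smooth domain $A$ in some hypersurface, with $z\in\partial A$. Assume that at $z$ the hypersurface has normal $\xi(s)$ and $A$ has outer conormal $\xi(s+\frac\pi2)$. Let $L',L''$ be the Weingarten maps of $\partial A$ in these two directions. The fiber of $\nc(A)$ over $z$ is the half-circle $\xi([s,s+\pi])$. At $(z,\xi(\theta))$, the tangent space of $\nc(A)$ is spanned by the vectors in the definition of $k$, with $L=\cos(\theta-s)L'+\sin(\theta-s)L''$. Hence the part of $\Phi(A,\bullet)$ carried by $\partial A$ has at $z$ the density
\begin{equation}\label{eq_boundary}
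\pm\int_s^{s+\pi}k\big(\theta,\cos(\theta-s)L'+\sin(\theta-s)L''\big)\,d\theta.
\end{equation}
For domains in the hyperplane $z+\xi(s)^\perp$ we have $L'=0$, while $L''$ is arbitrary. The hypothesis therefore gives
\[
\int_s^{s+\pi}\sin^d(\theta-s)\,k_d(\theta,L)\,d\theta=0
\]
for all $d$, all $L$ and all small $s$.

By polarization, $k_d(\theta,\cos\theta\,L'+\sin\theta\,L'')$ is a linear combination, with constant coefficients, of functions $\cos^i\theta\sin^{d-i}\theta\,k_d(\theta,L)$. By Lemma \ref{lem_moments}, the integral \eqref{eq_boundary} vanishes for $s=0$ and all $L',L''$. So for domains $A\subset M$ the measure $\Phi(A,\bullet)$ has no boundary part.

Its interior density at $z$ is $\pm b(S)$, where $S$ is the Weingarten map of $M$ and
\[
b(S)=\omega_{(z,\nu)}\big((v_i,Sv_i)_{i=1}^m\big)-\omega_{(z,-\nu)}\big((v_i,-Sv_i)_{i=1}^m\big)
\]
for an orthonormal basis $(v_i)$ of $T_zM$. Regard $b$ as a polynomial on symmetric endomorphisms. By hypothesis $b(0)=0$. Take the basis $\eta,w_1,\dots,w_{m-1}$, and let $L$ be the compression of $S$ to $W$. Since $\xi'(0)=\eta$ and $\xi'(\pi)=-\eta$, Lemma \ref{lem_moments} gives
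\[
\frac{d}{dt}\Big|_0b(S+t\,\eta\otimes\eta)=k(0,L)-k(\pi,-L)=\sum_d\big(k_d(0,L)-(-1)^dk_d(\pi,L)\big)=0.
\]
As $\eta$ is arbitrary, $b=0$. Thus $\Phi|_M=0$.

Now let $\Phi$ be a valuation, and define $k$ using the form $\omega'$ of \eqref{eq_variation}. If $X$ is tangent to the hypersurface containing $A$, then $\alpha(X)$ vanishes on $\nc(A)$ over the interior of $A$. At $(z,\xi(\theta))$ it equals $\sin(\theta-s)\langle X,\xi(s+\frac\pi2)\rangle$. So the first variation is the integral over $\partial A$ of the conormal component of $X$ against the density \eqref{eq_boundary}, with an extra factor $\sin(\theta-s)$ in the integrand. The same argument, using Lemma \ref{lem_moments} with $d+1$ in place of $d$, shows that $\Phi|_M$ has zero first variation. It also vanishes on points, since each point lies on a hyperplane with direction in $\mathcal G$. Hence $\Phi|_M=0$.
\endproof

\begin{Proposition}\label{prop_flat}
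Let $\Psi$ satisfy condition (1) of Theorem \ref{thmA}, for curvature measures or for valuations. Then $\Psi$ commutes with open isometric embeddings. If $\Psi^{\R^{p,q}}=0$, then $\Psi^M=0$ for all $M$.
\end{Proposition}

\proof
Write the metric of $\R^{p'-p,q'-q}$ as $\sum_{i=1}^r\epsilon_idt_i^2$ with $\epsilon_i=\pm1$, and put $\epsilon=\epsilon_1$. The first claim follows by composing an open isometric embedding $M'\to M$ with the inclusion of $M$ in $M\times\R^{p'-p,q'-q}$.

Assume $\Psi^{\R^{p,q}}=0$. We will use the following remark on quadratic forms on $\R^m$. If $A\leq B\leq C$, and $A$ and $C$ have signature $(p,q)$, then so does $B$. Indeed, $B$ is positive definite on a $p$-plane and negative definite on a $q$-plane.

Let $U\subset\R^m$ be open. Let $\mathcal Z$ be the set of smooth symmetric $2$-tensors $S$ on $U$ with $\epsilon S\geq0$ and the following property: for every constant form $Q$ of signature $(p,q)$, $\Psi$ vanishes for the metric $Q+S$ on the open set where $Q+S$ has signature $(p,q)$. By assumption $0\in\mathcal Z$. We claim that
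\begin{equation}\label{eq_step}
S\in\mathcal Z,\ u\in C^\infty(U)\quad\Longrightarrow\quad S+\epsilon\,du^2\in\mathcal Z.
\end{equation}

Suppose that $Q$ and $Q+S+\epsilon\,du^2$ have signature $(p,q)$ at $x_0$. By the remark, so do $Q+S$ and $Q+\epsilon\,du^2$. For a small neighborhood $U_0$ of $x_0$, the manifold
\[
N=\Big(U_0\times\R^r,\ Q+S+\sum\epsilon_idt_i^2\Big)
\]
therefore has signature $(p',q')$. Let $\Phi$ be given by condition (1). The graph $\Gamma\subset N$ of $(u,0,\dots,0)$ has the induced metric $Q+S+\epsilon\,du^2$. Let $z_0$ be its point over $x_0$.

The graph of an affine map $\ell:\R^m\to\R^r$ has the induced metric $Q_\ell+S$, where $Q_\ell=Q+\sum\epsilon_id\ell_i^2$ is constant. If $d\ell$ is close to $(du_{x_0},0,\dots,0)$ and $x$ is close to $x_0$, then both $Q_\ell$ and $Q_\ell+S(x)$ have signature $(p,q)$. So there is a neighborhood $\mathcal O$ of $(z_0,T_{z_0}\Gamma)$ in $N\times\mathrm{Gr}_m(\R^{m+r})$ with two properties.
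\begin{itemize}
\item A submanifold whose tangent planes lie in $\mathcal O$ has signature $(p,q)$, and hence is transversal to $\Phi$.
\item If such a submanifold is an open piece of an affine plane, then $\Phi$ restricts to zero on it, because $S\in\mathcal Z$.
\end{itemize}

Choose a smaller neighborhood $N_0\times\mathcal G_0$ and a compact neighborhood $K$ of the identity in the affine group with $K(N_0\times\mathcal G_0)\subset\mathcal O$. Affine maps send planes to planes. So by Lemma \ref{lem_smoothing}, each smooth average $\Phi_\rho$ restricts to zero on all affine planes in $N_0$ with direction in $\mathcal G_0$. Restrict $\Phi_\rho$ to $\R^{m+1}=\{t_2=\dots=t_r=0\}$, which contains $\Gamma$. By Proposition \ref{prop_hyperplanes}, $\Phi_\rho|_\Gamma$ vanishes on a neighborhood of $z_0$ that does not depend on $\rho$. Letting $\rho$ run through an approximate identity, Lemma \ref{lem_smoothing} shows that $\Psi^\Gamma=\Phi|_\Gamma$ vanishes near $z_0$. This proves \eqref{eq_step}.

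Finally, let $g$ be any metric of signature $(p,q)$ near $x_0\in\R^m$. For small $\delta>0$ the constant form $Q=g(x_0)-\epsilon\delta\sum dx_i^2$ has signature $(p,q)$, and $\epsilon(g-Q)$ is Riemannian near $x_0$. By Nash's theorem \cite{nash}, on a neighborhood $U$ of $x_0$ we have
\[
g-Q=\epsilon\,(du_1^2+\dots+du_l^2)
\]
with smooth functions $u_i$. Applying \eqref{eq_step} $l$ times gives $g-Q\in\mathcal Z$. Hence $\Psi$ vanishes for $g$ near $x_0$.
\endproof

\proof[Proof of Theorem \ref{thmA}]
Theorem \ref{thm_known}(1) shows that (2) implies (1). Assume (1). By Proposition \ref{prop_flat}, $\Psi^{\R^{p,q}}$ is isometry invariant. By Theorem \ref{thm_known}(2), there are $a_k,b_k$ such that $\Psi-\sum(a_k\Lambda_k+b_k\bar\Lambda_k)$ vanishes on $\R^{p,q}$. This difference again satisfies (1), so it is zero by Proposition \ref{prop_flat}. The proof for valuations is the same.
\endproof

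\proof[Proof of Theorem \ref{thmB}]
We write the proof for curvature measures. Let $\Lambda$ be a Weyl functor on $\mathbf{\Psi Met}_\Sigma$. By Theorem \ref{thmA} it is standard in each non-maximal signature.

For $\sigma\in\Sigma$, let $A_k(\sigma)\subset\C^2$ be the set of $(a,b)$ such that $a\Lambda_k+b\bar\Lambda_k$ is the $k$-homogeneous component of $\Lambda$ on $\R^\sigma$. By Theorem \ref{thm_known}, these are non-empty affine subspaces, and $A_k(\sigma')\subset A_k(\sigma)$ for $\sigma\leq\sigma'$. If upper bounds exist, a subspace $A_k(\sigma)$ of minimal dimension is contained in all the others. Choose $(a_k,b_k)$ in it. Then $\Lambda-\sum(a_k\Lambda_k+b_k\bar\Lambda_k)$ vanishes on every $\R^\sigma$, and hence in every non-maximal signature by Proposition \ref{prop_flat}.

Now let $\sigma$ be maximal, of dimension at least $2$, and let $F\in C^\infty(\R)$ with $F(0)=0$. Assign to manifolds of signature $\sigma$ the smooth measure $F(\mathrm{scal})\vol$, and zero to all other manifolds. This is a Weyl functor, since a smooth measure restricts to zero in positive codimension. It vanishes on $\R^\sigma$. If it is standard in signature $\sigma$, then it is zero by Proposition \ref{prop_flat}, and so $F=0$.
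\endproof

\section{Hypersurfaces without boundary}

\subsection{Reduction of the order}

\begin{Lemma}\label{lem_skew}
Let $Y(\xi;H_0,\dots,H_3)$ be a homogeneous cubic polynomial in $\xi\in V^*$ and an alternating multilinear form in $H_i\in\Sym^2V^*$. If $Y$ vanishes whenever one $H_i$ lies in $\xi V^*$, then $Y=0$.
\end{Lemma}

\proof
Fix $\theta',\theta''$ and $H$. The polynomial $Y(\xi;\theta^2,\theta\theta',\theta\theta'',H)$ has bidegree $(3,4)$ in $(\xi,\theta)$ and is annihilated by $\xi\cdot\partial_\theta$. For the action of $\mathfrak{sl}_2$ on the pair $(\xi,\theta)$, it is thus a highest weight vector of weight $-1$ in a finite-dimensional module. Hence it is zero.

It remains to see that the elements $\theta^2\wedge\theta\theta'\wedge\theta\theta''\wedge H$ span $\bigwedge^4\Sym^2V^*$. This $\mathrm{GL}(V)$-module is $S_{(5,1,1,1)}V^*\oplus S_{(4,3,1)}V^*$, see \cite[I.8, Example 6]{macdonald}. The highest weight vectors are $e_1^2\wedge e_1e_2\wedge e_1e_3\wedge H$ with $H=e_1e_4$ and $H=e_2^2$, and both have the required form.
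\endproof

\begin{Proposition}\label{prop_order}
Let $g\mapsto E^g$ assign a symmetric contravariant $2$-tensor density to each metric of signature $(p,q)$, in a way that commutes with all local diffeomorphisms. Suppose that $E^g(x)$ is a smooth function of the $3$-jet of $g$ at $x$, and that the linearization of $E$ at every metric is formally self-adjoint. Then $E^g(x)$ depends only on the $2$-jet.
\end{Proposition}

\proof
For $\xi_1,\dots,\xi_k\in V^*$ and $H_0,\dots,H_k\in\Sym^2V^*$, put $\xi_0=-\xi_1-\dots-\xi_k$ and
\begin{equation}\label{eq_symbol}
E_k=e^{\xi_0}\big\langle D^kE^g[e^{\xi_1}H_1,\dots,e^{\xi_k}H_k],H_0\big\rangle,
\end{equation}
where $D^kE^g$ is the $k$-th derivative with respect to the metric. This is a polynomial of degree at most $3$ in each of $\xi_1,\dots,\xi_k$. Its component $E_{[d_1\dots d_k]}$ of multidegree $(d_1,\dots,d_k)$ is the iterated derivative of $\langle E,H_0\rangle$ in the jet directions $\xi_i^{d_i}\otimes H_i$.

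By self-adjointness, $\int\langle D^kE^g[h_1,\dots,h_k],h_0\rangle$ is symmetric in $h_0,h_1$. Take $h_0=fH_0$ with $f$ compactly supported, and $h_i=e^{\xi_i}H_i$ near the support of $f$. Integration by parts shows that $E_k$ is unchanged if we exchange $H_0,H_1$ and replace $\xi_1$ by $\xi_0-\partial_x$, with $\partial_x$ acting on the coefficients. Terms containing $\partial_x$ have lower degree in the $\xi_i$. Consequently:
\begin{itemize}
\item[$(*)$] if $E_k$ always has total degree at most $d$, its part of degree $d$ is unchanged under $H_0\leftrightarrow H_1$, $\xi_1\mapsto\xi_0$.
\end{itemize}
We derive four properties.

(a) By $(*)$, $E_{[3]}$ is skew in $H_0,H_1$. Differentiating, $E_{[d_1\dots d_k]}$ is alternating in $H_0$ and those $H_i$ for which $d_i=3$.

(b) If $d_i=3$ and $H_i\in\xi_iV^*$, then $E_{[d_1\dots d_k]}=0$. Indeed, the diffeomorphism $x\mapsto x+\xi(x)^4v$ does not change $E^g(0)$, and it adds $8\xi(x)^3\,\xi\theta$ to the $3$-jet of $g$, where $\theta=g(0)(v,\cdot)$. This proves the claim for $E_{[3]}$, and the general case follows by differentiation.

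(c) Put $\Delta=\xi_2\cdot\partial_{\xi_1}$. Comparing the terms of bidegree $(2,4)$ in $(*)$ for $k=2$ gives $\Delta E_{[33]}=0$. Hence also $\Delta E_{[332]}=0$.

(d) By (a), (b) and Lemma \ref{lem_skew}, $E_{[333]}=0$. So $(*)$ applies to $E_{[233]}+E_{[323]}+E_{[332]}$. The terms of multidegree $(1,4,3)$, together with (c), give
\[
\Delta E_{[233]}=\tfrac12\Delta^2E_{[323]}.
\]
The left side is alternating in $H_0,H_2,H_3$ and the right side in $H_0,H_1,H_3$. So both are alternating in all four. They are cubic in $\xi_3$ and vanish for $H_3\in\xi_3V^*$. By Lemma \ref{lem_skew}, $\Delta E_{[233]}=0$.

Since $E_{[333]}=0$, the function $E_{[33]}$ depends only on the $2$-jet. On reduced jets it is therefore an $\OO(Q_0)$-invariant function $T(R;\xi,\xi';H_0,H_1,H_2)$, where $R$ is the curvature tensor. By (a)--(d) and the symmetry of derivatives, $T$ does not change if we add
\begin{itemize}
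\item an element of $\xi V^*$ to some $H_i$,
\item a multiple of $\xi$ to $\xi'$, or
\item a tensor $(\xi\theta)\owedge H$ to $R$.
\end{itemize}
Let $\xi$ be non-null and let $r$ be the reflection in $\ker\xi$. Then $r^*\xi=-\xi$, and $r^*\theta-\theta\in\R\xi$ for all $\theta\in V^*$. So $r$ changes $H_i,\xi'$ and $R$ only by sums of terms of the listed kinds. Since $T$ is invariant under $r$ and cubic in $\xi$, we get $T=-T$. By continuity and naturality, $E_{[33]}=0$.

Thus $E_{[3]}$ depends only on the $2$-jet, and on reduced jets only on $R$. The map $-\mathrm{id}$ fixes $R,H_0,H_1$ and changes the sign of $\xi_1$. Hence $E_{[3]}=0$. As the tensors $\xi^3\otimes H$ span the third-order jet directions, the proposition follows.
\endproof

\subsection{Intrinsic measures}

Both parts of Theorem \ref{thmC} use the following construction. Let $g$ be a germ of a metric at $0\in V$, let $c$ be a germ of a symmetric $2$-tensor and $\ell$ a linear function. In the ambient metric
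\begin{equation}\label{eq_cubic}
G=g+t\,(c-9\epsilon\,\ell\,d\ell^2)+\epsilon\,dt^2,
\end{equation}
the graphs of $0$ and of $\ell^3$ have the same $2$-jet at the origin. Their induced metrics are $g$ and $g+\ell^3c$. Note also that, by Taylor's formula and polarization, a tensor with vanishing $(k-1)$-jet at $0$ is a finite sum of terms $\ell^kc$.

\proof[Proof of Theorem \ref{thmC}(1)]
Write $\kappa^g$ for the measure $\omega^N[M]$ on a hypersurface with metric $g$. It commutes with local isometries. On the graph of a function $u$, its density is a linear combination of the minors of the Hessian $D^2u$, with coefficients depending on $(x,u,du)$. By \eqref{eq_cubic}, the density of $\kappa^g$ at $0$ depends only on the $2$-jet of $g$. On reduced jets it is thus an $\OO(Q_0)$-invariant function $P(R)$, and $\kappa^g=P(R)\vol$.

Let $g$ be reduced with curvature tensor $R$. In $g+\epsilon\,dt^2$, the graph of $\frac12H(x,x)$ has the curvature tensor $R+\frac\epsilon2H\owedge H$ at $0$. The minors of $H+s\xi^2$ are affine in $s$, and $\xi^2\owedge\xi^2=0$. So $P(R+\frac\epsilon2H\owedge H+\epsilon s\,\xi^2\owedge H)$ is affine in $s$. As $R$ is arbitrary, $P$ is affine on all lines with direction $\xi^2\owedge H$. These directions contain a basis of $\mathcal R$, so $P$ is a polynomial. Its homogeneous components $P_j$ are again invariant and affine on these lines.

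Let $E$ be the Euler-Lagrange expression of $P_j(R)\vol$, with $j\geq1$. It is natural, has order at most $4$ and has a self-adjoint linearization. The derivative of $\langle E,H_0\rangle$ in the jet direction $\xi^4\otimes H_1$ is a multiple of $D^2P_j(\xi^2\owedge H_0,\xi^2\owedge H_1)$, which is zero. So $E$ has order at most $3$, and hence at most $2$ by Proposition \ref{prop_order}.

For $j\geq2$, at the flat metric $Q_0$ the polynomial \eqref{eq_symbol} is
\[
E_{j-1}=(-\tfrac12)^jD^jP_j(\xi_0^2\owedge H_0,\dots,\xi_{j-1}^2\owedge H_{j-1}).
\]
It is homogeneous of degree $2j$, but has degree at most $2$ in each of its $j-1$ covector variables. So it vanishes. Thus the polynomial in $2j$ independent covectors
\[
B=D^jP_j(\xi_0^2\owedge\theta_0^2,\dots,\xi_{j-1}^2\owedge\theta_{j-1}^2)
\]
vanishes when $\sum\xi_i=0$. This is trivially true for $j=1$ as well. Replacing $\xi_i$ by $a_i\xi_i+b_i\theta_i$ multiplies $B$ by $a_i^2$. Hence $B$ vanishes when $\sum(a_i\xi_i+b_i\theta_i)=0$ with all $a_i\neq0$. By continuity, it vanishes on all linearly dependent tuples, and then also on complex ones.

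If $2j>m$, it follows that $B=0$. Let $2j\leq m$. By the first fundamental theorem for the orthogonal group, $B$ is a polynomial of degree $2j$ in the Gram matrix of the $2j$ covectors. Every singular complex symmetric matrix of this size is the Gram matrix of a dependent tuple. Since the determinant of a symmetric matrix is irreducible, $B$ is a constant multiple of the Gram determinant.

Now $B$ determines $P_j$. The same reasoning applies to $K_j\neq0$, since $K_j(R)\vol$ satisfies the hypothesis by the Weyl principle. So $P_j$ is a multiple of $K_j$ for $2j\leq m$, and zero otherwise.
\endproof

\subsection{Intrinsic total masses}

We need three classical theorems.
\begin{itemize}
\item Boman \cite{boman}: a function on an open subset of $\R^k$ which is smooth along every smooth curve is smooth.
\item Lovelock \cite{lovelock}, see also \cite{nn}: a natural, symmetric, divergence-free $2$-tensor density which is a smooth function of the $2$-jet of the metric is a linear combination of the Euler-Lagrange expressions of $K_j(R)\vol$, $0\leq2j<m$.
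\item Reinhart \cite{reinhart}: two closed manifolds with the same Stiefel-Whitney numbers and Euler characteristic are joined by a cobordism with a nowhere vanishing vector field, pointing inward along one and outward along the other.
\end{itemize}

\proof[Proof of Theorem \ref{thmC}(2)]
Every closed manifold $(M,g)$ of signature $(p,q)$ is a hypersurface in $M\times\R$. Denote its total mass by $I(M,g)$, or by $I(g)$. By \eqref{eq_variation}, the first variation of the total mass is the integral of the normal speed against a density $\mathcal E$, which is a smooth function of the $2$-jet of the hypersurface. We first note:
\begin{itemize}
\item[(L)] $\mathcal E$ depends only on the germ of the pair $M\subset N$, up to isometry.
\end{itemize}
This is clear if $\omega^N$ commutes with open isometric embeddings. If $N$ is definite, a small piece of $M$ is part of a closed hypersurface lying in an arbitrarily small open subset of $N$. Then $\mathcal E$ is determined by the values of $I$ on deformations of that hypersurface.

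Note also that every germ of a pair occurs with $M$ a torus. To see this, choose coordinates in which $M$ is a hyperplane, make the ambient metric constant outside a small ball, and divide by a lattice.

\medskip\noindent\emph{Step 1: the gradient of $I$.}
Let $g_t$ be a smooth family of metrics on a closed manifold $M$, let $\beta$ be a $1$-form and $\lambda$ a constant. Consider
\[
G=g_t+2\beta\,dt+\lambda\,dt^2.
\]
This metric is ambient if $\beta=0$ and $\lambda=\epsilon$. For any $\beta$, it is ambient over a given compact $t$-interval if $\epsilon\lambda$ is large. The graph of $u$ has the metric $g^u=g_t|_{t=u}+2\beta\,du+\lambda\,du^2$, and
\begin{equation}\label{eq_graph}
\frac{d}{ds}\Big|_0I(g^{u+sf})=\int_Mf\,\mathcal E_G(j^2u).
\end{equation}

Taking $u$ constant shows that $I(g_t)$ is smooth in $t$. By Boman's theorem, $I$ is smooth on all finite-dimensional smooth families of metrics. So $\frac d{dt}\big|_0I(g_t)$ is a linear function $dI_{g_0}(\dot g_0)$ of $\dot g_0$.

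For $G=g+th+\epsilon\,dt^2$ and $u=0$, equation \eqref{eq_graph} reads $dI_g(fh)=\int f\mathcal E_G(j^20)$. Thus the smooth density $\mathcal E_G(j^20)$ is $C^\infty(M)$-linear in $h$. We write it as $\langle E^g,h\rangle$, so that
\[
dI_g(h)=\int_M\langle E^g,h\rangle.
\]
By (L), $E^g$ is locally determined by $g$. It therefore extends to an operator on all metrics of signature $(p,q)$ which commutes with local diffeomorphisms. It is divergence-free because $I$ is diffeomorphism invariant. Its linearization is self-adjoint by the symmetry of the second derivatives of $I$. Equation \eqref{eq_graph} now gives
\begin{equation}\label{eq_E}
\mathcal E_G(j^2u)=\langle E^{g^u},\dot g_t|_{t=u}\rangle-2\dv\big(E^{g^u}(\beta+\lambda\,du)\big).
\end{equation}

\medskip\noindent\emph{Step 2: $E$ is a smooth function of the $3$-jet.}
Apply \eqref{eq_E} to the two graphs in \eqref{eq_cubic}, after cutting off and passing to a torus. The divergence term vanishes at $0$, and we obtain
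\[
\big\langle E^{g+\ell^3c}(0)-E^g(0),c(0)\big\rangle=0.
\]
Use this for the metric $g-\ell^3c$, once with the tensor $c$ and once with $c+\ell b$. Subtracting gives $\langle E^{g+\ell^4b}(0)-E^g(0),c(0)\rangle=0$. As $c,b,\ell$ are arbitrary, $E^g(0)$ depends only on the $3$-jet of $g$.

Next take $u\equiv t$ in \eqref{eq_E}. The left side is smooth in $(x,t)$. Comparing with the case $\beta=0$, we see that $\dv(E^{g_t}\beta)$ is smooth in $(x,t)$ for every $\beta$. Hence so is
\[
E^{g_t}(df,\beta)=\dv\big(E^{g_t}(f\beta)\big)-f\dv(E^{g_t}\beta)
\]
for every function $f$. Therefore $E$ is smooth along smooth curves of $3$-jets, and so it is smooth by Boman's theorem.

By Proposition \ref{prop_order}, $E$ has order at most $2$. By Lovelock's theorem, after subtracting from $\omega^N$ a fixed combination of the forms defining the $\Lambda^N_{m-2j}$, we may assume that $E=0$. Property (L) is preserved. It remains to show that $I$ is then a multiple of the Euler characteristic $\chi=\mu_0$, which is zero for odd $m$.

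\medskip\noindent\emph{Step 3: $I$ is a period of a closed form.}
Let $a$ be the fiberwise antipodal map and $\tilde\omega=\omega^N-a^*\omega^N$. If $M$ is cooriented by a conormal field $\nu$, then $\omega^N[M]=\nu^*\tilde\omega$. Since $E=0$, the density $\mathcal E$ vanishes along closed hypersurfaces. By (L) it vanishes along all germs of hypersurfaces. By Subsection \ref{subsec_val}, $D\tilde\omega=0$ on $\p_N^\epsilon$. Adding Rumin's vertical correction to $\tilde\omega$, we obtain a form $\eta$ on $\p_N^\epsilon$ with
\[
d\eta=0,\qquad a^*\eta=-\eta,\qquad I(M)=\int_M\nu^*\eta
\]
for all closed cooriented hypersurfaces $M\subset N$.

\medskip\noindent\emph{Step 4: $\chi(M)=\chi(M')$ implies $I(M)=I(M')$.}
Write $kM$ for $k$ disjoint copies of $M$. Suppose first that $pq=0$. Reinhart's theorem gives a cobordism between $2M$ and $2M'$ with a nowhere vanishing vector field. Choose a complement of this field which is tangent to the boundary. Declare the two summands orthogonal, give the field the square norm $\epsilon$, and extend the definite metrics of the boundary to the complement. After adding collars we obtain an ambient manifold $N$. The dual of the field is a section $\nu$ of $\p_N^\epsilon$. Stokes' theorem for $\nu^*\eta$ gives $2I(M)=2I(M')$.

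Now let $p,q>0$. Put $X=B\OO(p)\times B\OO(q)$, with tautological bundle $\tau=\tau_p\oplus\tau_q$. Let $\Omega$ be the bordism group of closed $m$-manifolds equipped with a map $f$ to $X$ and a stable isomorphism of the tangent bundle with $f^*\tau$. Orthogonal splittings of $TM$ and $TM'$ into a positive and a negative subbundle define classes in $\Omega$.

By the Pontryagin-Thom construction \cite{stong}, the rational Hurewicz theorem and the Thom isomorphism, $\Omega\otimes\mathbb Q\cong H_m(X;\mathbb Q^{w_1(\tau)})$. The twisted cohomology $H^*(B\OO(p);\mathbb Q^{w_1})$ is zero for odd $p$, and consists of the multiples of the Euler class for even $p$. So $H^m(X;\mathbb Q^{w_1(\tau)})$ is spanned by $e(\tau)=e(\tau_p)e(\tau_q)$. As $\chi(M)=\chi(M')$, we get $k[M]=k[M']$ in $\Omega$ for some $k\geq1$.

Thus there is a cobordism $A$ between $kM$ and $kM'$ with a stable isomorphism $TA\cong\R\oplus f^*\tau$. On $\partial A$ it is the given splitting, with $\R$ pointing outward along $kM$ and inward along $kM'$. Remove an open ball from the interior of each component of $A$. The resulting manifold $A'$ is obtained from $\partial A$, up to homotopy, by attaching cells of dimension at most $m$. Since $\OO(\infty)/\OO(m+1)$ is $m$-connected, the stable isomorphism can be deformed, relative to $\partial A$, to a true isomorphism
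\[
TA'\cong\R\oplus f^*\tau_p\oplus f^*\tau_q.
\]
As before, this gives an ambient manifold $N\supset A'$ which induces the given metrics on $kM$ and $kM'$, and a section $\nu$ of $\p_N^\epsilon$. By Stokes' theorem, $kI(M)-kI(M')$ is a sum of terms $\pm\int_S\nu^*\eta$ over the new boundary spheres $S\cong S^m$.

These terms vanish. Indeed, $\p_N^\epsilon|_S$ retracts onto the sphere bundle of a vector bundle of rank $d+1$, where $d=p$ or $d=q$. As $0<d<m$, we have $H^{m-d}(S)=0$. By the Gysin sequence, the class of $\eta$ on $\p_N^\epsilon|_S$ is pulled back from $S$, and so it is invariant under $a$. Since $a^*\eta=-\eta$, this class is zero. Hence $I(M)=I(M')$.

\medskip
We have shown that $I$ is a function of $\chi$. Both are additive under disjoint unions, and an additive function on a subsemigroup of $\mathbb Z$ is linear. So $I$ is a constant multiple of $\chi$.
\endproof

\end{document}
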